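# A two-valuation proof that intuitionistic disjunction and implication are not uniformly definable in propositional dependence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that neither intuitionistic disjunction nor intuitionistic implication is uniformly definable in propositional dependence logic. We derive both statements from one short lemma about unions of teams, applied to two valuations that differ at a single variable. The proof uses only the semantic clauses. We also prove Yang's general criterion for $m$-ary connectives by a single induction.

## 1. Introduction

Propositional dependence logic, **PD**, can express every instance of intuitionistic disjunction $\vee$ and intuitionistic implication $\to$ [4]. Yang showed that this cannot be done uniformly.

**Theorem 1 (Yang [3]).** *Neither $\vee$ nor $\to$ is uniformly definable in* **PD**.

It follows that inquisitive logic has no compositional translation into **PD**, since such a translation by definition supplies uniform definitions of these connectives.

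### Previous proofs

Yang treats $\to$ by a monotonicity induction, an idea she credits to Abramsky. She treats $\vee$ through a general criterion for $m$-ary connectives (Theorem 3 below). Its proof eliminates inconsistent subformulas, introduces truth functions on syntax trees, and constructs a truth function that assigns a proper subteam to every hole.

The simplest previous proof for $\vee$ that I know is Barbero's [1, §4]. He takes two fresh variables $p,q$ and a three-world model in which all other variables are constant, so that the dependence atoms of the context become trivial. He substitutes ${=}(p)$ and ${=}(q)$ into the context and shows that the result denotes one of six propositions, by checking that this list is closed under both connectives. None of the six is ${=}(p)\vee{=}(q)$. His argument also covers extended dependence atoms. It gives *strong* undefinability: up to renaming, one model and one substitution refute every proposed definition.

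For the related independence results in inquisitive logic with tensor, see Ciardelli and Barbero [2].

### What is new

The contribution is the proofs.

1. Section 3 proves both halves of Theorem 1 from one lemma. This lemma replaces both the six-proposition classification and the separate monotonicity induction. The proof needs one fresh variable and two valuations, and it does not use downward closure, locality or expressive completeness. It also yields Barbero's two strengthenings, with a model of the smallest possible size.
2. Section 4 proves Yang's full criterion without syntax trees, truth functions or any preprocessing of the context. Section 3 does not depend on it.

Making the context's variables constant is the device used in [1]. The lemma of Section 3 combines two familiar facts, the union closure of classical formulas and the monotonicity of contexts. Section 4 keeps Yang's idea of splitting a team into two proper subteams.

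## 2. Definitions

Fix an infinite set of propositional variables. A *valuation* assigns $0$ or $1$ to each variable, and a *team* is a set of valuations. Formulas of **PD** are built with $\wedge$ and $\otimes$ from the *atoms* $p$, $\neg p$, $\bot$ and ${=}(p_1,\dots,p_k,q)$, where $k\ge 0$. For a team $X$:

- $X\models p$ iff $v(p)=1$ for all $v\in X$.
- $X\models\neg p$ iff $v(p)=0$ for all $v\in X$.
- $X\models\bot$ iff $X=\emptyset$.
- $X\models{=}(p_1,\dots,p_k,q)$ iff any two members of $X$ that agree on $p_1,\dots,p_k$ agree on $q$.
- $X\models\psi\wedge\chi$ iff $X\models\psi$ and $X\models\chi$.
- $X\models\psi\otimes\chi$ iff $X=Y\cup Z$ for some $Y\models\psi$ and $Z\models\chi$.

The two intuitionistic connectives, which are not part of **PD**, have these clauses:

- $X\models\psi\vee\chi$ iff $X\models\psi$ or $X\models\chi$.
- $X\models\psi\to\chi$ iff every $Y\subseteq X$ that satisfies $\psi$ satisfies $\chi$.

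We write $\psi\models\chi$ if every team satisfying $\psi$ satisfies $\chi$, and $\psi\equiv\chi$ if the converse holds too.

A *context* $\varphi$ is built with $\wedge$ and $\otimes$ from atoms and *holes* $r_1,\dots,r_m$. As in [3], holes do not occur negated or inside dependence atoms. We do not count holes among the variables of $\varphi$. For a tuple of formulas $\bar\theta=(\theta_1,\dots,\theta_m)$, the formula $\varphi[\bar\theta]$ results from replacing each $r_i$ by $\theta_i$.

The context $\varphi$ *uniformly defines* an $m$-ary connective $\ast$ if $\varphi[\bar\theta]\equiv\ast(\bar\theta)$ for all tuples $\bar\theta$ of **PD**-formulas.

## 3. Proof of Theorem 1

Write $\bar\alpha\otimes\bar\beta$ for the tuple $(\alpha_1\otimes\beta_1,\dots,\alpha_m\otimes\beta_m)$.

**Lemma 2.** *Let $\varphi$ be a context, and let $Y,Z$ be teams such that every variable of $\varphi$ is constant on $Y\cup Z$. Then*
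$$Y\models\varphi[\bar\alpha]\ \text{ and }\ Z\models\varphi[\bar\beta]\quad\Longrightarrow\quad Y\cup Z\models\varphi[\bar\alpha\otimes\bar\beta].$$

*Proof.* Induct on $\varphi$. For a hole, this is the definition of $\otimes$. The atoms $p,\neg p,\bot$ are preserved under unions. A dependence atom holds in $Y\cup Z$ because its variables are constant there. For a conjunction, apply the induction hypothesis to each conjunct.

For $\varphi_1\otimes\varphi_2$, write $Y=Y_1\cup Y_2$ and $Z=Z_1\cup Z_2$ with $Y_j\models\varphi_j[\bar\alpha]$ and $Z_j\models\varphi_j[\bar\beta]$. By induction, $Y_j\cup Z_j\models\varphi_j[\bar\alpha\otimes\bar\beta]$ for $j=1,2$. The union of these two teams is $Y\cup Z$. ∎

*Proof of Theorem 1.* Let $\varphi$ be a context with holes among $r_1,r_2$. Choose a variable $q$ not in $\varphi$, and valuations $u,v$ that differ only at $q$, with $u(q)=1$ and $v(q)=0$. Lemma 2 applies to $Y=\{u\}$ and $Z=\{v\}$. However,
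$$
\begin{array}{lll}
\{u\}\models q\vee\neg q, & \{v\}\models q\vee\neg q, & \{u,v\}\not\models(q\otimes q)\vee(\neg q\otimes\neg q);\\[4pt]
\{u\}\models\neg q\to\bot,\quad & \{v\}\models q\to\bot,\quad & \{u,v\}\not\models(\neg q\otimes q)\to(\bot\otimes\bot).
\end{array}
$$
The last formula of the first row fails because $q$ is not constant on $\{u,v\}$. That of the second row fails because $\{u,v\}$ satisfies its antecedent and is nonempty. So the first row would contradict Lemma 2 if $\varphi$ defined $\vee$, and the second would if $\varphi$ defined $\to$. ∎

The same argument gives two strengthenings.

**Other atoms.** We may add any atoms whose truth in a team depends only on the restriction of the team to the finitely many variables they mention. Under the hypothesis of Lemma 2, the team $Y\cup Z$ has the same restriction to these variables as $Y$ if $Y\neq\emptyset$, and it equals $Z$ otherwise. So the atomic case still holds, and the rest of the proof is unchanged. This covers the extended dependence atoms of [1], which take classical formulas as arguments. It also covers independence, inclusion and nonemptiness atoms, which are not downward closed.

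**Strong undefinability.** Since $q\otimes q\equiv q$ and $\neg q\otimes\neg q\equiv\neg q$, the first row shows that $\varphi[q,\neg q]$ and $q\vee\neg q$ disagree on some subteam of $\{u,v\}$. Take $u$ and $v$ to be $0$ at all other variables. Then, up to renaming $q$, one substitution and one two-element model refute every proposed definition of $\vee$. This recovers Theorems 4.3 and 4.4 of [1]. A smaller model cannot work, because $\theta_1\vee\theta_2$ and $\theta_1\otimes\theta_2$ agree on teams with at most one member, for all **PD**-formulas $\theta_1,\theta_2$.

## 4. Yang's general criterion

This section uses two standard properties of **PD**-formulas, both immediate by induction (see [4]).

- *Downward closure:* a formula true in a team is true in all its subteams.
- *Locality:* the truth of a formula depends only on the restriction of the team to the variables of the formula.

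By locality, formulas whose variables lie in a finite nonempty set $N$ may be evaluated on subsets of $2^N$. Let $\top$ be $p\otimes\neg p$ for some $p\in N$. Let $\Theta_N$ be the tensor of $2^{|N|}-1$ copies of $\bigwedge_{p\in N}{=}(p)$. Each copy holds exactly in the subsets of $2^N$ with at most one member. Hence $\Theta_N$ holds exactly in the proper subsets of $2^N$. It is equivalent to the formula $\Theta^\star_{2^N}$ of [3].

**Theorem 3 (Yang [3]).** *An $m$-ary connective $\ast$ is not uniformly definable in* **PD** *if it satisfies the following conditions.*

1. *For each $i$ with $1\le i\le m$, there is a tuple $\bar\theta$ of* **PD**-*formulas with $\ast(\bar\theta)\not\models\theta_i$.*
2. *There is a tuple $\bar\delta$ of* **PD**-*formulas such that $\ast(\bar\delta)$ holds in every team.*
3. *For each finite nonempty $N$, there is $\bar\alpha\in\{\Theta_N,\top\}^m$ with $2^N\not\models\ast(\bar\alpha)$.*

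Yang also assumes that $\ast$ is non-contradictory, which follows from condition 2.

*Proof.* Suppose that $\varphi$ uniformly defines $\ast$. Choose a finite nonempty $N$ containing the variables of $\varphi$, of $\bar\delta$, and of $m$ tuples witnessing condition 1. From now on, all formulas and contexts have their variables in $N$, and all teams are subsets of $W=2^N$. Take $\bar\alpha$ from condition 3. Note that $|W|\ge2$, and that each $\alpha_i$ holds in every team other than $W$.

Say that a context $\psi$ *entails the hole* $r_i$ if $\psi[\bar\eta]\models\eta_i$ for all $\bar\eta$.

**Claim.** *For every context $\psi$, team $X$ and tuple $\bar\theta$: if $X\models\psi[\bar\theta]$ and $X\not\models\psi[\bar\alpha]$, then $X=W$ and $\psi$ entails a hole.*

The Claim suffices. Conditions 2 and 3 give $W\models\varphi[\bar\delta]$ and $W\not\models\varphi[\bar\alpha]$. So $\varphi$ entails a hole, contrary to condition 1.

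We prove the Claim by induction on $\psi$. For an atom, the hypothesis is impossible. A hole $r_i$ entails itself, and $X\not\models\alpha_i$ forces $X=W$. For a conjunction, apply the induction hypothesis to a conjunct whose $\bar\alpha$-instance fails in $X$.

Let $\psi=\psi_1\otimes\psi_2$, and write $X=X_1\cup X_2$ with $X_j\models\psi_j[\bar\theta]$. Since $X\not\models\psi[\bar\alpha]$, we may assume by symmetry that $X_1\not\models\psi_1[\bar\alpha]$. By induction, $X_1=W$ and $\psi_1$ entails some hole $r_i$. In particular, $X=W$.

Suppose that some instance $\psi_2[\bar\eta]$ holds in a nonempty team, and let $w$ be a member of that team. By downward closure,
$$W\setminus\{w\}\models\psi_1[\bar\theta]\qquad\text{and}\qquad\{w\}\models\psi_2[\bar\eta].$$
Neither team is $W$, so by induction they satisfy $\psi_1[\bar\alpha]$ and $\psi_2[\bar\alpha]$ respectively. Then $W\models\psi[\bar\alpha]$, a contradiction.

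Thus every instance of $\psi_2$ holds only in the empty team. Therefore $\psi[\bar\eta]\models\psi_1[\bar\eta]\models\eta_i$ for all $\bar\eta$, and $\psi$ entails $r_i$. ∎

This proof needs no fresh variable, so it also gives Theorem 1 when the set of variables is finite and nonempty. As in [3], conditions 1–3 are witnessed as follows.

| | Condition 1 | Condition 2 | Condition 3 |
|---|---|---|---|
| $\vee$ | $\bot\vee\top$ and $\top\vee\bot$ | $\top\vee\top$ | $\Theta_N\vee\Theta_N$ |
| $\to$ | $\bot\to\bot$ | $\top\to\top$ | $\top\to\Theta_N$ |
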